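# Oblivious robots with limited visibility can gather in linear time

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider $n$ identical robots in the plane that have no memory, no communication and no compass, and that see only up to distance 1. The best known bound for gathering them in synchronous rounds is $O(n^2)$, and it has been conjectured that every protocol needs $\Omega(n^2)$ rounds. We disprove this conjecture with a deterministic protocol that gathers every connected configuration in $O(n)$ rounds. This is optimal for robots of bounded speed. For algebraic coordinates the protocol is computable by a Turing machine. For arbitrary real coordinates its definition uses the axiom of choice.

We also show that continuous contracting strategies gather in time $O(n\Delta)$ in every fixed dimension, where $\Delta$ is the initial diameter. This answers the main open question of Braun, Castenow and Meyer auf der Heide.

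## 1. Introduction

### Model

There are $n$ point robots in the plane, acting in synchronous rounds. In each round, every robot receives the set of occupied points at distance at most 1 from itself. This snapshot is given in an orthonormal frame centred at the robot. An adversary chooses the frame, possibly reflected, anew for every robot and round. Robots may share a point, but cannot detect this.

A *protocol* is a function from snapshots to target points. All robots apply it and move to their targets simultaneously. Initially the visibility graph is connected. The robots must reach a common point and stay there. This is the oblivious, fully synchronous (FSYNC) model of [1, 2, 3, 4].

### Previous results

Ando, Oasa, Suzuki and Yamashita [1] introduced the protocol Go-To-The-Center. Degener et al. [2] proved that it takes $\Theta(n^2)$ rounds. Braun, Castenow and Meyer auf der Heide [3] extended this bound to three dimensions. Castenow et al. [4] proved an $O(\Delta^2)$ bound for a large class of protocols, which is again quadratic in $n$ in the worst case.

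Linear time was known only in modified models:

- with a common coordinate axis [6];
- on a grid, with visible states [7];
- for closed chains of robots with lights [5].

The conjecture that every protocol in the basic model needs $\Omega(n^2)$ rounds is recorded in [5].

### New results

**Theorem 1.**

(a) There is a protocol that gathers every connected configuration of $n$ robots in $\mathbb R^2$ in $O(n)$ rounds. It does not depend on $n$, keeps the configuration connected, and moves each robot by at most $1/2$ per round.

(b) If the initial coordinates and the frames are real algebraic, the same holds for a protocol computed by a Turing machine.

The implied constant is absolute. Robots spaced evenly on a line show that $\Omega(n)$ rounds are necessary when moves have bounded length.

**Theorem 2.** In the continuous model of [3], every contracting strategy gathers $n$ robots in $\mathbb R^d$ within time $\sqrt{8d/\pi}\,n\Delta$.

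For $d=3$, the bound in [3] is $O(n^{3/2}\Delta)$. Theorem 2 matches the lower bound $\Omega(n\Delta)$ of [8].

### Scope

Theorem 1 determines the round complexity of the model. The protocol is not meant to be practical. It needs exact sensing, and we do not bound its local computation time. Part (a) uses a transcendence basis of $\mathbb R$.

Some irregularity is unavoidable. Suppose the move of a robot with two neighbours is a Lipschitz function of their positions, and is zero when the robot is their midpoint. Start from a regular $n$-gon of side $7/8$ with rotationally symmetric frames. While the side lies in $[3/4,1]$, the robots move by $O(1/n)$ per round. Such a protocol therefore needs $\Omega(n^2)$ rounds.

The related conjecture of an $\Omega(\Delta^2)$ lower bound [4] remains open. By Theorem 1, planar examples for it would need $\Omega(\Delta^2)$ robots. This rules out the regular polygons that motivated it.

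### Outline

The proof of Theorem 1 has three parts.

1. Robots that know the whole configuration can gather in $O(n)$ rounds, using only moves whose safety each robot can check locally (Section 3).
2. Arbitrarily small moves can be chosen so that the new distances record the old snapshots. After $O(n)$ rounds, every snapshot then determines the whole configuration (Section 4).
3. The initial configuration may contain false records. These cannot disconnect the swarm, and after $n$ rounds no robot acts on one (Section 6).

Storing information in positions is an established idea [9, 10]. Here it must work from every initial configuration while all robots move at once. The midpoint discs of Section 2 come from [1]. Imposing them only on a proximity graph follows [11].

## 2. Safe moves

We write $|xz|$ for distance and $B(x,\rho)$ for a closed disc. The symbol $x$ denotes both a robot and its position, and $x^+$ is its position after the current round.

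A *configuration* $P$ is the set of occupied points. An *edge* joins two distinct points at distance at most 1. A *leaf* is a point with exactly one neighbour. The *view* of $x$ is $P\cap B(x,1)$, with $x$ marked. Its congruence class is the *type* of $x$.

A *witness* for an edge $xz$ is a point $w\in P$ with $|xw|,|wz|<|xz|$. An edge is *essential* if it has no witness, that is, if it belongs to the relative neighbourhood graph [12]. Each endpoint can decide this from its view. An inessential edge can be replaced by two shorter edges, so the essential edges connect every connected configuration.

The *safe region* of $x$ is
$$S(x)=B(x,\tfrac12)\cap\bigcap_{xz\text{ essential}}B\big(\tfrac{x+z}2,\tfrac12\big).$$
Suppose every robot moves within its safe region. Then the endpoints of an essential edge stay within distance 1, and so do robots that shared a point. Hence the configuration stays connected.

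## 3. A safe plan of linear length

Let $Q$ be a connected configuration of $m\ge2$ points, and let $G$ be its finite symmetry group. A *placement* is a map $p:Q\to\mathbb R^2$, not necessarily injective. A step $p\to p'$ is *strict* if:

- each $p'(y)$ is interior to the safe region of $p(y)$ in $p(Q)$, and
- pairs at distance at most 1 end at distance less than 1.

Strictness is an open condition on $(p,p')$. Indeed, a small perturbation creates essential edges only between formerly coincident points, and the disc $B(x,\frac12)$ accounts for those.

A *plan* of length $T$ is a sequence of strict steps $\mathrm{id}=p_0\to\dots\to p_T$ such that every $p_t$ commutes with $G$ and $p_T(Q)$ has diameter less than $1/4$. Let $T(Q)$ be the least length of a plan.

**Theorem 3.** If no distance in $Q$ equals 1, then $T(Q)=O(m)$.

**Proof.** We construct the steps one at a time. Let $P$ be the current point set, with diameter at least $1/4$ and no unit distance. Put $K=\operatorname{conv}P$. We use Cauchy's formula $\operatorname{per}C=\int_{S^1}h_C$, where $h_C$ is the support function. Thus the perimeter of a segment is twice its length.

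*Construction of a step.* Choose $\ell\in(3/4,1)$ larger than all edge lengths, and so close to 1 that $\arcsin(u/\ell)\le\arcsin u+1/m$ on $[0,\ell]$. Let $\mathcal E$ consist of the essential edges and one loop $xx$ for each $x\in P$. For $e=xy\in\mathcal E$, define the ellipse
$$E_e=\{a:|ax|+|ay|\le\ell\}.$$

Call a compact convex set *feasible* if it meets every $E_e$. Choose a feasible set $C$ of minimum perimeter. Then $C=\operatorname{conv}\{a_e\}$ for some points $a_e\in E_e$.

We may assume $C\subseteq K$. Projecting the $a_e$ onto $K$ keeps them in their ellipses. Moreover, a map that increases no distance in a finite planar set does not increase the perimeter of its convex hull [13]. We may also assume that $C$ is $G$-invariant, by taking the Minkowski average of its images under $G$.

Move every $x\in P$ to its nearest point $x'\in C$. This commutes with $G$ and increases no distance. For every $a\in C$,
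$$|x'-a|^2\le\langle x-a,x'-a\rangle,\tag{1}$$
which says that $x'$ lies in the disc with diameter $xa$. Taking $a=a_e$ for $e=xy$ gives
$$\big|x'-\tfrac{x+y}2\big|\le\tfrac12|xa|+\tfrac12|ay|<\tfrac12 .$$
So the step is strict.

To avoid unit distances, compose the step with a homothety of ratio just below 1 about a fixed point of $G$. This only helps the estimates below, and we ignore it.

*Three kinds of step.* Put $c=(1-\cos(\pi/64))/8$.

1. Steps with $\operatorname{per}C\le\operatorname{per}K-c$. The initial perimeter is at most $2m$, so there are $O(m)$ of these.
2. Steps in which two points merge, an interior point of the hull becomes a boundary point, or the hull first becomes a segment. Boundary points remain boundary points, so there are at most $2m+1$ of these.
3. All other steps.

If $C$ is a point, the step is of the first kind. The same holds if $K$ is a segment, because shortening $K$ by $1/8$ leaves a feasible set. Fix now a step of the third kind.

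**Claim 1.** There are weights $\theta_e\ge0$ with sum $2\pi$ and the following properties. If $\theta_e>0$, then $a_e$ is a vertex of $C$ and lies on $\partial E_e$. Every direction within angle $\theta_e/2$ of the inner normal $n_e$ of $E_e$ at $a_e$ is then an outer normal of $C$ at $a_e$. The weights at a vertex sum to at most its exterior angle.

To prove this, note that
$$\operatorname{per}\operatorname{conv}\{b_e\}=\max_\mu\sum_e\int_{S^1}\langle b_e,\omega\rangle\,\mu_e(\omega)\,d\omega ,$$
where the maximum is over measurable $\mu_e\ge0$ with $\sum_e\mu_e=1$. By the minimax theorem, our minimiser $(a_e)$ forms a saddle point with some $\mu$. Hence $\mu_e$ is supported on the outer normals of $C$ at $a_e$. Also, $a_e$ minimises $\langle\cdot,\nu_e\rangle$ on $E_e$, where $\nu_e=\int\omega\mu_e$.

Put $\theta_e=\int\mu_e$ and suppose $\theta=\theta_e>0$. The outer normals at $a_e$ form an arc, which we parametrise by $[0,\alpha]$ with $\alpha\le\pi$. So $\nu_e\neq0$, and $n_e=\nu_e/|\nu_e|$ lies in this arc. On $[0,\pi]$, the function $\sin(\varphi-\theta/2)$ takes its smallest values on $[0,\theta]$. Since $0\le\mu_e\le1$,
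$$\int\sin(\varphi-\theta/2)\,\mu_e(\varphi)\,d\varphi\ \ge\ \int_0^\theta\sin(\varphi-\theta/2)\,d\varphi=0 .$$
Thus $n_e$ is at least $\theta/2$ from one end of the arc, and by symmetry from the other. This proves Claim 1.

**Claim 2.** The loops have total weight less than 1.

Suppose a loop $e=xx$ has positive weight at a vertex with exterior angle $\alpha$. Then $x=a_e+\frac\ell2n_e$. On the normal arc of this vertex,
$$h_K(\omega)-h_C(\omega)\ge\tfrac\ell2\max(0,\langle n_e,\omega\rangle).$$
The integral over the arc is at least $\ell\alpha/(2\pi)\ge\alpha/10$. So the loops have total weight at most $10c<1$.

**Claim 3.** If an edge $e=xy$ has positive weight, then
$$\arcsin|x'y'|\le\arcsin|xy|-\theta_e/2+1/m .$$

Write $a=a_e$. By the reflection property of the ellipse, $x-a$ and $y-a$ make the same angle $\psi$ with the tangent at $a$, and lie on opposite sides of the normal. Hence $|xy|\ge\ell\cos\psi$.

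By Claim 1, both vectors make an angle of at least $\psi+\theta_e/2$ with every vector from $a$ into $C$. Now (1) gives
$$|x'y'|\le|x'a|+|ay'|\le\ell\max\big(0,\cos(\psi+\theta_e/2)\big).$$
Since $x'\ne y'$, we obtain $\arcsin(|x'y'|/\ell)\le\arcsin(|xy|/\ell)-\theta_e/2$. The choice of $\ell$ gives the claim.

**Claim 4.** If an edge $xy$ has positive weight, then $x$ and $y$ are consecutive points of $P$ on $\partial K$.

By Claim 1, $C$ misses the interior of $E_{xy}$, which contains the segment $xy$. So $x'$ and $y'$ lie on $\partial C$, and hence on the boundary of the new hull. As the step is not of the second kind, $x,y\in\partial K$. If the segment $xy$ lies in $\partial K$, we are done, since a point between $x$ and $y$ would be a witness.

Otherwise the chord $xy$ cuts off an arc $\gamma$ of $\partial K$ on the side away from $C$. Its length is less than 2, since otherwise the perimeter would drop by at least 1. The arc contains another point $z\in P$. As $z$ is not a witness, $\angle xzy<\pi/2$. So $\gamma$ turns by more than $\pi/2$, and some closed subarc of length at most $1/8$ turns by at least $\pi/32$.

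Extend this subarc by $1/8$ at each end to an arc $\beta$, and cut $K$ along the chord of $\beta$. The remaining set is feasible. Indeed, a pair in $\mathcal E$ either has an endpoint in it, or has both endpoints within $3/8$ of one end of $\beta$. On one of the two extensions, the tangent makes an angle of at least $\pi/64$ with the chord. So the cut lowers the perimeter by at least $c$, a contradiction. This proves Claim 4.

*Counting.* While $K$ is two-dimensional, define
$$\Gamma=\sum\arcsin\min(1,|xy|),$$
summed over consecutive points $x,y$ of $P$ on $\partial K$. Initially $\Gamma\le\pi m/2$.

Projection from $\partial K$ to $\partial C$ weakly preserves cyclic order and increases no distance. So $\Gamma$ can rise only when interior points join the boundary, and by at most $\pi$ for each. By Claims 1–4, a step of the third kind lowers $\Gamma$ by at least $(2\pi-1)/2-1>1$. There are therefore $O(m)$ such steps. ∎

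## 4. Moves that record the past

### 4.1 Tokens

We need fields $F_0\subset F_1\subset\cdots\subset\mathbb R$, each closed under square roots of positive elements, whose union contains all distances that occur. For each $r$ we also need a family of *tokens* in $F_{r+1}$, of cardinality $|F_r|$, with this property:

> **(T)** No nonzero polynomial of degree at most 2 over $F_r$ vanishes at distinct tokens of this family.

For Theorem 1(a), split a transcendence basis of $\mathbb R$ over $\mathbb Q$ into sets $B_0,B_1,\dots$, each of cardinality $|\mathbb R|$. Let $F_r$ consist of the reals algebraic over $\mathbb Q(B_0\cup\dots\cup B_{r-1})$, and take the tokens from $B_r$. The fields for part (b) are given in Section 7.

The *rank* of a distance is the least $r$ such that it lies in $F_r$. The rank of a view is the largest rank of a distance between two of its points. We also call this the rank of the type and of the robot.

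For each type $\sigma$ of rank $r$ with at least two points, fix a model view $V_\sigma\subset F_r^2$ centred at 0, and a subspace $L_\sigma$:

- If the view has exactly one nontrivial symmetry and it is a reflection, place the mirror on the first axis and let $L_\sigma$ be that axis.
- Otherwise let $L_\sigma=\mathbb R^2$.

Assign to $\sigma$ its own token for each coordinate of $L_\sigma$. A vector $D_\sigma\in L_\sigma$ is *admissible* if each of these coordinates is its token plus a rational number. Admissible vectors are dense in $L_\sigma$.

In a *token move*, a robot $x$ of type $\sigma$ picks an orthogonal map $A_x$ such that its view is $x+A_xV_\sigma$. It then moves to
$$x^+=x+A_xD_\sigma ,$$
where $D_\sigma$ is a fixed admissible vector. There are finitely many choices of $A_x$, and the robot breaks ties using its local frame.

The data $x$, $\sigma$ and $A_x|_{L_\sigma}$ determine the view. Conversely, a view without rotational symmetry determines $A_x|_{L_\sigma}$.

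In our protocol every move will be safe, and each type will either stay, make a token move, or move to the centroid of its view. The rest of this section holds for every protocol of that form.

Two token movers are *parallel* if they have the same type $\sigma$ and the same $A|_{L_\sigma}$. Their views are then translates of each other. A point is *balanced* if it is the centroid of a nonempty set of its neighbours. A point whose view has a rotational symmetry is balanced. A robot $x$ with a parallel neighbour $x+e$ is balanced too, because $x-e$ is then also a neighbour. If the edge to $x+e$ is essential, so is the edge to $x-e$.

### 4.2 A round as a polynomial

Fix a round and a rank $s$. For every type $\sigma$ of rank $s$, replace $D_\sigma$ by a vector $X_\sigma\in L_\sigma$ of indeterminates. The new position of a robot becomes an affine function $f_x(X)$. It equals $x+A_xX_\sigma$ for a token mover of rank $s$, and is constant otherwise. Put $\Pi_{xz}=|f_x-f_z|^2$.

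We use these functions in two situations:

- for one edge $xz$, when each endpoint either stays or has rank at most $s$;
- for all robots of a connected configuration, when all have rank at most $s$.

In both situations the functions have coefficients in $F_s$ in suitable coordinates. To see this, put an edge on the first axis with one endpoint at 0. An orthogonal map that sends a nonzero vector of $F_s^2$ into $F_s^2$ has entries in $F_s$. The assertion follows by propagating along edges.

By (T), an equation of degree at most 2 over $F_s$ between new positions holds identically in $X$. This has two consequences.

- **(P1)** If $x$ is a token mover of rank $s$ and $z$ is not parallel to it, then $\Pi_{xz}$ is nonconstant. Hence $|x^+z^+|$ has rank $s+1$, and in particular is neither 0 nor 1.
- **(P2)** If $x$ is a token mover of rank $s$ and $f_x-\frac1k\sum_{i=1}^k f_{z_i}$ is constant, then every $z_i$ is parallel to $x$. The reason is that a unit vector is an average of vectors of length at most 1 only if they all equal it.

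**Lemma 4.** Let $x,z,y,w$ be token movers of rank $s$, where the pairs $x,z$ and $y,w$ may belong to different configurations. If $\Pi_{xz}=\Pi_{yw}$ is nonconstant, then some isometry maps $\{x,z\}$ to $\{y,w\}$ together with their views.

**Proof.** The coefficient vectors of $f_z-f_x$ and of $f_w-f_y$ have the same Gram matrix. After an isometry, $x=y$, $z=w$ and $f_z-f_x=f_w-f_y$.

If $x$ and $z$ have different types, comparing coefficients shows that $y,w$ have the same two types. It also shows that, on the relevant subspaces,
$$(A_y,A_w)=(A_x,A_z)\quad\text{or}\quad(A_y,A_w)=(-A_z,-A_x).\tag{2}$$

If $x$ and $z$ have the same type $\sigma$, so do $y$ and $w$. Two plane vectors $u,v$ with a given common length and a given nonzero difference are determined up to $(u,v)\mapsto(-v,-u)$. So one of the linear identities (2) holds at almost every $X\in L_\sigma$, and hence one holds identically.

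In the first case of (2) the views coincide. In the second, reflect in the midpoint of $xz$. ∎

### 4.3 Views determine the configuration

A connected configuration with at least two points is *regular of rank* $r\ge1$ if no point is balanced and every edge and every view has rank exactly $r$. It has no unit edge, since 1 has rank 0.

**Lemma 5.** Suppose all robots of a connected configuration $P$ are unbalanced token movers of rank $r$. Then $P^+$ is regular of rank $r+1$. The map $x\mapsto x^+$ is a bijection that is independent of the frames and commutes with isometries.

**Proof.** No view has a rotational symmetry, so the views determine the moves. Parallel robots at distinct points are not adjacent, and they keep their distance. All other pairs of distinct points get a distance of rank $r+1$ by (P1). If $x^+$ were the centroid of some neighbours, these would be parallel to $x$ by (P2), so $x$ would have been balanced. ∎

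A round $Q\to Q^+$ is *clean* if $Q$ is regular, all robots make token moves, and every edge remains an edge. The *age* of a regular configuration is the largest number of consecutive clean rounds that can lead to it. Age depends only on the configuration, not on the actual execution. It is at most the rank.

**Lemma 6.** Let $Q\to Q^+$ and $\tilde Q\to\tilde Q^+$ be clean. Suppose a non-leaf $y^+=\tilde y^+$ has the same view in $Q^+$ and $\tilde Q^+$. Then for every point $z^+=\tilde z^+$ of this view, $z=\tilde z$, and $z$ has the same view in $Q$ and $\tilde Q$.

**Proof.** The ranks agree. Identify the plane with $\mathbb C$, keeping the indeterminates real. Put $g_z=f_z-f_y$ and define $\tilde g_z$ likewise. By (T), for all $z^+,w^+$ in the common view,
$$g_z\overline{g_w}=\tilde g_z\overline{\tilde g_w}\tag{3}$$
as polynomials.

Setting $X=0$ gives an orientation-preserving isometry $h$ with $h\tilde z=z$ for all these points. No edge was lost, so $h$ maps the view of $\tilde y$ onto that of $y$. Replace $\tilde Q$ by $h\tilde Q$. Then (3) still holds, and now $\tilde f_y=f_y$ and $\tilde g_z(0)=g_z(0)$.

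It suffices to prove $\tilde g_z=g_z$ for all $z$. This gives $\tilde f_z=f_z$, which determines the old view of $z$. It also shows that $h$ fixes every $z^+$, so $h$ is the identity.

Suppose $\tilde g_z\neq g_z$. Both have degree one and the same nonzero constant term, so they are not proportional. Take a third point $w^+$ of the view. From (3) we get $g_w\tilde g_z=\tilde g_wg_z$. By unique factorisation, $g_w=\lambda g_z$ and $\tilde g_w=\lambda\tilde g_z$ for a constant $\lambda\ne0,1$.

Thus $f_w=\lambda f_z+(1-\lambda)f_y$. No indeterminate can occur in exactly one of these three functions, so $y,z,w$ have the same type. The same holds in $\tilde Q$.

Fix an indeterminate of this type. Let $v,\kappa,\tilde\kappa$ be its coefficients in $f_y,g_z,\tilde g_z$. Then $|v|=1$, and both $\kappa$ and $\tilde\kappa$ solve
$$|v+\zeta|=|v+\lambda\zeta|=1 .$$
These equations describe two distinct circles through 0, so there is at most one nonzero solution $\zeta$. By (3), $|\kappa|=|\tilde\kappa|$, and so $\kappa=\tilde\kappa$. Hence $\tilde g_z=g_z$, a contradiction. ∎

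Call a regular configuration $Q$ *mature* if its age is at least $2|Q|$.

**Lemma 7.**

(i) Let $Q$ and $\tilde Q$ have ages at least $|Q|$ and $|\tilde Q|$, respectively. If some non-leaf has the same view in both, then $Q=\tilde Q$.

(ii) Two mature configurations with a common edge length are congruent.

**Proof.** (i) Say $m=|Q|\le|\tilde Q|$, so $m\ge3$. Take clean rounds $Q_0\to\dots\to Q_m=Q$, and likewise for $\tilde Q$. Call a robot *shared at time* $a$ if its position and view in $Q_a$ also occur in $\tilde Q_a$. By Lemma 6, all robots seen by a shared non-leaf, including itself, were shared one round earlier.

Edges of $Q_0$ persist, so its non-leaves remain non-leaves. The given robot, or its neighbour in $Q_0$, is a non-leaf $y$ of $Q_0$. This $y$ is shared at all times up to $m-1$. The inner points of a shortest path are non-leaves. So by induction, a robot at graph distance $j$ from $y$ in $Q_0$ is shared at all times up to $m-1-j$.

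All robots are therefore shared at time 0. As $\tilde Q_0$ is connected, $Q_0=\tilde Q_0$. Lemma 5 gives $Q=\tilde Q$.

(ii) By Lemma 4, the two predecessors have a type in common. If it is not a leaf type, apply (i) to them. Otherwise the leaf's edge was already an edge one round earlier. Lemma 4 then gives two congruent adjacent pairs, with their views, in the second predecessors. Either these pairs contain a non-leaf and (i) applies, or they are the whole configurations. In each case Lemma 5 carries the congruence forward. ∎

In particular, in a mature configuration every isometry between two non-leaf views is a symmetry of the whole configuration.

## 5. The protocol

Call a regular configuration $Q$ *ready* if its age is at least $3|Q|$. Call it *final* if in addition its diameter is less than $1/4$. A type, or a robot of that type, is called ready or final if the type occurs in such a configuration.

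A robot that sees no other point stays. We define the moves of all other types by induction on rank. The age of a configuration of rank $r$ depends only on the moves of types of smaller rank, so the definition is not circular.

**Rule 1: the type $\sigma$ is not ready.** Let $U$ be the set of essential neighbours of $x$ at distance exactly 1. If $x\in\operatorname{conv}U$, the robot is *stuck* and stays. Otherwise it makes a *small move*. This is a token move into the interior of $S(x)$ such that
$$|D_\sigma|<2^{-\operatorname{rank}\sigma}/100\qquad\text{and}\qquad|D_\sigma|<\tfrac12\min(d,1-d)$$
for every edge length $d<1$ at $x$.

Such a move exists. If $U$ is empty, $x$ is interior to $S(x)$. Otherwise the direction from $x$ to the nearest point of $\operatorname{conv}U$ enters the interior of $S(x)$, and it is fixed by all symmetries of the view. In both cases we use the density of admissible vectors in $L_\sigma$.

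**Rule 2: the type is ready.** By Lemma 7(ii), it occurs in only one ready configuration $Q$, up to congruence. We define the moves of all types of $Q$ together.

- **(a)** If $Q$ is final, every robot sees all of $Q$ and moves to its centroid.
- **(b)** Otherwise, if $Q$ has a leaf, define a placement $p_1$ as follows. If $|Q|=2$, both points go to their midpoint. If $|Q|>2$, non-leaves stay. A leaf goes to its neighbour if its edge is shorter than $1/2$, and to the midpoint of the edge otherwise.
- **(c)** Otherwise take a shortest plan $p_0\to p_1\to p_2\to\cdots$ for $Q$.

In (b) and (c), the step to $p_1$ is strict. The vector $A_y^{-1}(p_1(y)-y)$ lies in $L_\sigma$ and depends only on the type $\sigma$ of $y$. This is clear in (b). In (c) it follows from Lemma 7(i), because plans commute with symmetries.

We can therefore choose admissible vectors that bring $Q^+$ arbitrarily close to $p_1$. We choose them so close that the step $Q\to Q^+$ is strict and, in addition:

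- in (b), distances that are below $1$, $1/2$ or $1/4$ in $p_1$ remain so in $Q^+$;
- in (c), the step $Q^+\to p_2$ is strict, or $Q^+$ has diameter less than $1/4$ if $T(Q)=1$.

This completes the definition. The safe region depends only on the view. Hence **every move is safe in every configuration**, even when a robot's type comes from a ready configuration other than the actual one.

**Lemma 8.** A ready configuration of $m$ points gathers in $O(m)$ rounds.

**Proof.** Rounds under (b) and (c) are clean, so the configuration stays ready and no new leaf appears. After at most two rounds under (b), it is final or has no leaves.

Consider a round under (c). By Lemmas 6 and 7(i), every symmetry of $Q^+$ is a symmetry of $Q$. By Lemma 5, it permutes the robots in the same way. So $Q^+\to p_2\to\cdots$ is a plan for $Q^+$, and $T(Q^+)<T(Q)$. By Theorem 3, a final configuration is reached in $O(m)$ rounds. One more round gathers it. ∎

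## 6. Arbitrary initial configurations

### 6.1 Small moves produce a regular configuration

**Lemma 9.** Start from a connected configuration with at least two points. If all robots follow Rule 1, a regular configuration is reached within $27n$ rounds.

**Proof.** Under Rule 1, an edge shorter than 1 remains an edge shorter than 1. An essential edge of length 1 becomes such an edge as soon as one endpoint moves.

*Step 1: at most $12n$ rounds have a stuck robot.* Suppose the vector of an edge of rank $\rho$ changes in some round. It changes by at most $2\cdot2^{-\rho}/100$, and its rank increases by (P1). So the vector of a persisting edge changes by at most $0.04$ in total.

In a round with a stuck robot, consider all endpoints of essential unit edges. Charge the round to a robot $x$ at an extreme point of this set. This robot is not stuck. So an essential unit edge $xz$ becomes permanently shorter than 1.

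From then on, $z$ is a witness for every unit edge at $x$ whose direction is within $30^\circ$ of the present direction of $xz$. This holds because $2\sin15^\circ+0.04<1$. Hence each robot is charged at most 12 times.

*Step 2: the largest rank spreads.* Call a robot *top* if it has the currently largest rank $R$. Call it *settled* if it is top, unbalanced and not stuck.

Let $x$ be a top token mover that is not the centroid of any set of neighbouring points carrying robots parallel to it. We claim that $x$ is settled after the round.

- By (P2), $x^+$ is unbalanced.
- Some essential neighbour is not parallel to $x$, since otherwise there would be parallel neighbours $x\pm e$. By (P1), $x^+$ has rank $R+1$, which is the new maximum.
- By (P1), a robot at distance 1 from $x^+$ was parallel to $x$, and so was at distance 1 before. That edge was not essential, or it would have become shorter. Its witness remains a witness. So $x^+$ is not stuck.

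In particular, settled robots stay settled.

Now consider two consecutive rounds without stuck robots, and suppose some robot is unsettled. We show that the number of settled robots grows.

If some top robot is unsettled, it is balanced, and so are all robots parallel to it. One of these is at an extreme point of their positions, and it becomes settled by the claim.

Otherwise an essential edge joins a settled robot to an unsettled robot $z$. By (P1), $z$ is top after the first round. Either it is then settled, or the previous case applies in the second round.

Together with Step 1, this shows that all robots are settled after $26n$ rounds. Lemma 5 applies to the next round. ∎

### 6.2 False records disappear

An edge $xz$ of $P$ is *matched with* $Q$ if some congruent copy of $Q$ contains $x$ and $z$ and gives them the same views as $P$ does.

**Lemma 10.** Let $Q\to Q^+$ be clean, with $Q$ mature. Let $P\to P^+$ be any round of the protocol from a connected configuration. Suppose the type of $x^+$ occurs in $Q^+$. Then the type of $x$ occurs in $Q$, and every edge $xz$ of $P$ with $|x^+z^+|\le1$ is matched with $Q$.

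**Proof.** Let $r$ be the rank of $Q$. We first prove:

> $(*)$ Let $xz$ be an edge with $|x^+z^+|\le1$. Suppose that at least one endpoint is a token mover and that the endpoints are not parallel. Then both are token movers, and the edge is matched with $Q$.

Let $s$ be the largest rank of an endpoint that is not stuck. A final robot has the same rank as its edges, so some token-moving endpoint has rank $s$. By (P1), $|x^+z^+|$ has rank $s+1$.

This distance is an edge length $|y^+w^+|$ of $Q^+$. So $s=r$ and $\Pi_{xz}=\Pi_{yw}$. The indeterminates that occur show that a token-moving endpoint $u$ of rank $r$ has a type $\sigma$ of $Q$. In particular, $|xz|$ is an edge length of $Q$.

Let $v$ be the other endpoint. It is not final, since otherwise $Q$ would be final by Lemma 7(ii). If $v$ is a token mover, its rank is $r$, and Lemma 4 finishes the proof of $(*)$.

It remains to exclude that $v$ is stuck. In that case $y$ and $w$ both have type $\sigma$, and
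$$|v-u-A_uX|^2=|w-y+(A_w-A_y)X|^2\qquad(X\in L_\sigma).\tag{4}$$
Thus $yw$ is an edge, and $A_w-A_y$ preserves lengths on $L_\sigma$. Two adjacent leaves have $A_w=-A_y$ on $L_\sigma$, so $\sigma$ is not a leaf type. By Lemma 7(i), the isometry $h:y+A_yX\mapsto w+A_wX$ is a symmetry of $Q$.

The centroid $o$ of $Q$ is fixed by all symmetries of $Q$, which include those of the view of $y$. So $o=y+A_yX_0$ for some $X_0\in L_\sigma$. Since $h$ fixes $o$, the right side of (4) vanishes at $X_0$. Hence $v=u+A_uX_0$. This gives $X_0\in V_\sigma$, and therefore $o\in Q$.

As $o$ is unbalanced, $Q$ has no rotational symmetry. So $h$ is a reflection and is the only nontrivial symmetry of $Q$. It does not fix $y$, so $L_\sigma=\mathbb R^2$. But $A_w-A_y$ is singular when $h$ is a reflection. This contradiction proves $(*)$.

We now distinguish how $x$ moves.

*Case 1: $x$ is a token mover.* If all its essential neighbours were parallel to it, $x^+$ would be balanced. So $(*)$ applies to some essential edge, and the type of $x$ occurs in $Q$. Then $x$ is unbalanced and has no parallel neighbour. Hence $(*)$ applies to all the required edges.

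*Case 2: $x$ is stuck.* Take an essential unit edge $xz$. The robot $z$ is not final, because final views have no unit edge. It is not a token mover, by $(*)$. So it is stuck, and $x^+$ has a unit edge. This is impossible in $Q^+$.

*Case 3: $x$ is final.* Its view is a final configuration $Z$, and $x^+$ is the centroid $o$ of $Z$. No point of $Z$ is balanced, so $o\notin Z$.

No robot in $Z$ is a token mover, since it would end within distance $3/4$ of $o$, contrary to $(*)$. Every final robot in $Z$ sees exactly $Z$, by Lemma 7(ii), and moves to $o$. If all robots in $Z$ were final, we would have $P=Z$ and $P^+=\{o\}$, contrary to the hypothesis. So some $z\in Z$ is stuck, and $|zo|$ is an edge length of $Q^+$.

Take a clean round $Z^-\to Z$ with $Z^-$ mature. By (P2), $|zo|^2$ is given by a nonconstant polynomial in the indeterminates of that round. So $Q$ and $Z^-$ have a type in common. By Lemma 7(ii) they are congruent. Hence the view of $x^+$ is congruent to $Z$.

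Robots outside $Z$ were more than 1 away from $x$. They end more than $1/4$ away from $o$, so they cannot belong to this view. The view is therefore $\{o\}\cup Y$ for some $Y\subseteq Z\setminus\{x\}$. Its sum of squared distances from $o$ is less than $\sum_{p\in Z}|po|^2$. This is impossible for a copy of $Z$, because the centroid minimises that sum. ∎

**Lemma 11.** Let $P(t)$ be the configuration at time $t$ of any execution with $P(0)$ connected. If $t\ge n$ and the type of some robot at time $t$ occurs in a ready configuration $Q$, then $P(t)$ is congruent to $Q$.

**Proof.** Let $x$ be that robot and $m=|Q|$. Take a longest sequence of clean rounds $Q_0\to\dots\to Q_k=Q$. Then $k\ge3m$, and $Q_a$ has age exactly $a$.

Put $s=t-k+2m$. For $\max(s,0)\le u\le t$, let $W(u)$ be the set of robots whose type at time $u$ occurs in the mature configuration $Q_{k-t+u}$. For $u<t$, Lemma 10 shows that $W(u)$ contains $W(u+1)$. It also contains all robots that at time $u$ share a point or an essential edge with a member of $W(u+1)$.

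We use the following gluing observation. Suppose two distinct edges are matched with a mature configuration and share an endpoint. That endpoint is not a leaf, so the two copies coincide by Lemma 7(i). Hence a connected set of matched edges is matched with a single copy.

*Case 1: $s\le t-n$.* Going backwards in time, $W$ gains a robot in each round until it contains all robots. So $W(t-n+1)$ contains all robots, and every essential edge of $P(t-n)$ is matched with $Q_{k-n}$. By gluing, a single copy of $Q_{k-n}$ contains $P(t-n)$ and gives all its points the same views. The copy is connected, so it equals $P(t-n)$.

*Case 2: $s>t-n$.* Then $0<s<s+m\le t$, and $x\in W(u)$ throughout $[s,s+m]$.

For $s\le u<s+m$, the configuration $Q_{k-t+u}$ is mature but not ready. Consider an edge at a robot of $W(u)$. Its length is less than 1, and by Lemma 7(ii) neither endpoint is ready. So both endpoints follow Rule 1, and the edge survives the round.

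Take a path $x=x_0,x_1,\dots,x_j$ in $P(s)$ with $j\le m$. Using survival and Lemma 10, induction on $i$ shows that for $s\le u\le s+m-i$, the edge $x_{i-1}x_i$ is matched at time $u$ and $x_i\in W(u)$.

By gluing, all points within graph distance $m$ of $x$ in $P(s)$ lie in one copy of $Q_{2m}$ and have the same views there. That copy is connected and has $m$ points. So it is a connected component of $P(s)$, and hence equals $P(s)$.

In both cases, Lemma 5 carries the congruence forward to time $t$. ∎

### 6.3 Proof of Theorem 1(a)

All moves are safe. So the configuration stays connected, and no move is longer than $1/2$. A gathered configuration does not move.

Suppose the robots have not gathered by time $n$. From then on, as long as no robot is ready, all follow Rule 1. By Lemma 9 the configuration becomes regular within $27n$ rounds. Further rounds under Rule 1 are clean, so after $3n$ more it is ready.

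Hence some robot is ready at a time $t\in[n,31n]$. By Lemma 11, the actual configuration $P(t)$ is ready. By Lemma 8, it gathers in $O(n)$ further rounds. ∎

## 7. Proof of Theorem 1(b)

*The fields.* Fix a computable partition of the odd primes into infinite classes $\mathcal P_0,\mathcal P_1,\dots$. For an algebraic number $a$, let $N(a)$ be the degree of its splitting field over $\mathbb Q$. Let $F_r$ consist of the real algebraic $a$ such that every odd prime factor of $N(a)$ lies in $\mathcal P_0\cup\dots\cup\mathcal P_{r-1}$.

This is a field, because the degree of a compositum of Galois extensions divides the product of their degrees. It is closed under square roots of positive elements, because adjoining square roots of all conjugates multiplies the degree by a power of 2. The union of the $F_r$ is the field of real algebraic numbers.

For $q\in\mathcal P_r$, take as token a generator of the degree-$q$ subfield of $\mathbb Q(e^{2\pi i/q^2})$. This subfield is Galois of odd degree, hence real. Any finitely many elements of $F_r$ lie in a Galois field whose degree is prime to all $q\in\mathcal P_r$. Over that field the degrees of distinct tokens multiply, and each is at least 3. This proves (T), so Sections 4–6 apply.

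*The choices.* Arithmetic and comparison of real algebraic numbers are computable. Choose a canonical representative of each congruence class, and assign tokens using a computable enumeration of the types.

By Tarski's decision procedure for the first-order theory of the reals, $T(Q)$ is computable. In Rule 2(c), enumerate admissible vectors until the step is strict and $T(Q^+)<T(Q)$. These are the only properties of that choice used later. The vectors in Rules 1 and 2(b) are found by enumeration in the same way.

*Deciding readiness.* It remains to decide whether a type $\sigma$ of rank $r$ is ready, and to find its configuration if so.

Let $\Sigma$ be the smallest set of types that contains $\sigma$ and is closed under the following operation. If $a$ is a squared distance in a member of $\Sigma$, add each type that owns a token whose prime divides $N(a)$. Added types have smaller rank, so $\Sigma$ is finite and computable.

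Consider an edge $y^+z^+$ after a clean round. For each of the types of $y$ and $z$, the square of one of its indeterminates occurs in $\Pi_{yz}$. The corresponding prime $q$ divides $N(|y^+z^+|^2)$. Otherwise its token would satisfy a quadratic equation over a Galois field of degree prime to $q$. So if $\Sigma$ contains the type of $y^+$, it contains the types of $y$ and all its neighbours.

Suppose $\sigma$ occurs in a ready configuration with $m$ points. Then $3m\le r$, and all types of its predecessor $3m$ clean rounds earlier lie in $\Sigma$.

Up to congruence, there are finitely many connected configurations with at most $r$ points and all types in $\Sigma$. They can be listed by attaching model views along edges. For each listed configuration with $m$ points that is regular of rank $r-3m$, simulate $3m$ rounds. This calls the protocol only on ranks below $r$. The type $\sigma$ is ready exactly when one of these simulations is clean throughout and ends in a configuration containing $\sigma$. ∎

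## 8. Proof of Theorem 2

In the continuous model, robots follow trajectories $p_i(t)\in\mathbb R^d$ with speed at most 1. A strategy is *contracting* if, until the robots have gathered, every robot at a vertex of the convex hull moves at speed 1 in a direction pointing into the closed hull [3, 8].

Let $g$ be a standard Gaussian vector in $\mathbb R^d$, and put
$$M(t)=\mathbb E\max_i\langle p_i(t),g\rangle .$$
This is a multiple of the mean width of the hull, as is the averaged projected perimeter used in [3]. The function $M$ is nonnegative and Lipschitz, and $M(0)\le\Delta\,\mathbb E|g|\le\Delta\sqrt d$.

At almost every time, all trajectories are differentiable and robots at the same point have the same velocity. Fix such a time before gathering. For a vertex $v$ of the hull, let $u_v$ be its velocity, $N_v$ its outer normal cone, and $\mu_v=\Pr(g\in N_v)$. Then $\sum_v\mu_v=1$, and $\langle u_v,g\rangle\le0$ on $N_v$. Hence
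$$M'(t)=-\sum_v\mathbb E\big[\,|\langle u_v,g\rangle|\,\mathbf 1_{g\in N_v}\big].$$

The variable $|\langle u_v,g\rangle|$ has density at most $\sqrt{2/\pi}$. Its integral over any event of probability $\mu$ is therefore at least
$$\int_0^\mu s\sqrt{\pi/2}\,ds=\sqrt{\pi/8}\,\mu^2 .$$
There are at most $n$ vertices, so the Cauchy–Schwarz inequality gives
$$M'(t)\le-\sqrt{\pi/8}\sum_v\mu_v^2\le-\frac{\sqrt{\pi/8}}{n}.$$
The robots thus gather by time $\sqrt{8d/\pi}\,n\Delta$. ∎
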